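\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{dsfont}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\id}{\mathds{1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SRev}{\mathrm{SRev}}
\DeclareMathOperator*{\esssup}{ess\text{-}sup}

\begin{document}

\title{Separate selling and optimal revenue for any number of regular goods}
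\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller offers $k$ goods to an additive buyer whose values are independent and regular in the sense of Myerson. For every $k$, we determine the exact fraction of the optimal revenue that is guaranteed by pricing the goods separately. It equals $1/\beta_k$, where $\beta_k$ is the best revenue from posting one price for the average of $k$ independent Pareto random variables with tail index one. The same constant is exact for a larger class of distributions, which contains all lognormal, Weibull and gamma distributions. It is also exact for arbitrary independent values if the benchmark is restricted to mechanisms with monotone payments.
\end{abstract}

\section{Introduction}

A single good is optimally sold at a posted price (\cite{M81}). For several goods, the optimal mechanism may need lotteries and infinitely many options (\cite{DDT17}), and its revenue may fall when the buyer's values rise (\cite{HR15}). This happens even with one buyer whose values are additive and independent. Sellers mostly post one price per good, and so it is important to know how much this practice can cost them.

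Let $X=(X_1,\dots,X_k)$ be the vector of values. Write $\Rev(X)$ for the optimal revenue and $\SRev(X)$ for the best revenue from separate prices. \cite{HN17} raised the problem of finding the smallest $c$ such that
\begin{equation}\label{eq:intro}
\Rev(X)\le c\cdot\SRev(X)
\end{equation}
throughout a given class of independent values; $1/c$ is called the guaranteed fraction of optimal revenue. \cite{LY13} proved that $c$ is of order $\log k$, and \cite{BILW20} obtained $c\le\log k+3$. The regular distributions of \cite{M81} form the standard class in auction theory. For two regular goods, \cite{HR19} placed the guaranteed fraction between $73\%$ and $78\%$. To our knowledge, its exact value has not been found for any $k\ge3$.

The known lower bound on $c$ comes from infinite-mean risks. Let $Y_1,\dots,Y_k$ be independent with $\p(Y_i\ge y)=1/y$ for $y\ge1$. This is the \emph{equal-revenue} distribution, which is regular. Each such good earns $1$ when sold alone, whereas one price for the bundle earns $k\beta_k$, where
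\begin{equation}\label{eq:beta}
\beta_k=\sup_{t>0}\ t\,\p\left(\frac{Y_1+\dots+Y_k}{k}\ge t\right).
\end{equation}
An average of such random variables is stochastically larger than any one of them (\cite{CEW25}, \cite{CS24}), and strictly so. Hence $\beta_k>1$ for $k\ge2$.

In this paper we show that regular goods can do no worse: the smallest constant in \eqref{eq:intro} is $\beta_k$, for every $k$ (Theorem \ref{thm:main}). The goods need not be identically distributed, and the benchmark includes all randomized mechanisms. Each $X_i$ is stochastically smaller than a multiple of $Y_i$, but this does not prove the result, because the optimal revenue is not monotone.

We get around this difficulty with a reduction that has a parallel in the study of risk aggregation by \cite{CS24}. They work on the reciprocal scale, where a distribution with tail index one is a boundary case: scaling it by a weight has the same effect as making its tail less likely, and the weights of different risks simply add. Convex transforms and mixtures then lead from the boundary to a large class of heavier-tailed risks. Regular distributions lie on the other side of the boundary, and we reach them by concave transforms and mixtures. We show that a regular value is a randomly weighted and randomly capped copy of $Y_i$, and that the \emph{mean} of its weight is exactly its monopoly revenue. The weights can then be averaged inside the mechanism, first over their randomness and then across the goods. This reduces the problem to $Y_1,\dots,Y_k$, for which we prove that bundling is optimal (Theorem \ref{thm:ER}).

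The argument covers a class $\U$ of distributions that is defined by the shape of the revenue curve and contains many irregular ones. For distributions outside $\U$, we obtain the exact constant only against mechanisms with monotone payments (Corollary \ref{cor:mon}).

Section \ref{sec:obs} gives three operations on mechanisms. Section \ref{sec:main} introduces $\U$ and proves the main result, and Section \ref{sec:ext} turns to goods with arbitrary distributions. Related work is discussed in Section \ref{sec:comp} and open questions in Section \ref{sec:con}. Propositions \ref{prop:suff}, \ref{prop:rep} and \ref{prop:uni} are proved in the appendices.

\subsection{Notation and definitions}

Values are finite and non-negative. We write $[k]=\{1,\dots,k\}$ and $\one=(1,\dots,1)$. For vectors $x$ and $y$, the coordinatewise product is $x\circ y$ and the coordinatewise minimum is $x\wedge y$. The simplex is $\Delta_k=\{\theta\in\R_+^k:\sum_i\theta_i=1\}$. Throughout, $Y=(Y_1,\dots,Y_k)$ has independent equal-revenue components and $S_k=Y_1+\dots+Y_k$.

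\begin{definition}
A \emph{mechanism} is a pair of Borel functions $q:\R_+^k\to[0,1]^k$ (allocation) and $s:\R_+^k\to\R$ (payment) such that the buyer's utility $u(x)=q(x)\cdot x-s(x)$ is non-negative and
\begin{equation}\label{eq:IC}
u(x')\ge u(x)+q(x)\cdot(x'-x)\quad\mbox{for all }x,x'\in\R_+^k.
\end{equation}
The \emph{optimal revenue} $\Rev(X)$ is the supremum of $\E(s(X))$ over all mechanisms.
\end{definition}

Condition \eqref{eq:IC} is incentive compatibility. It makes $u$ convex and Lipschitz. As usual, we may and do assume $s(0)=0$, which gives $s\ge0$; see Proposition 6 of \cite{HN17}.

The \emph{revenue curve} of a single value $X$ is $R_X(p)=p\,\p(X\ge p)$, $p\ge0$. It is left-continuous and upper semicontinuous. The \emph{monopoly revenue} is $r(X)=\sup_pR_X(p)$, and $\SRev(X_1,\dots,X_k)=\sum_ir(X_i)$.

\begin{definition}
A value $X$ is \emph{regular} if the function $p\mapsto1/\p(X\ge p)\in[1,\infty]$ is convex on $[0,\infty)$.
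\end{definition}

This includes Myerson's condition that $X$ has a distribution function $F$ with a positive density $f$ on an interval and that $p-(1-F(p))/f(p)$ is non-decreasing there; see \cite{E13}. Indeed, that condition makes $z\mapsto zF^{-1}(1-z)$ concave. Then $y\mapsto F^{-1}(1-1/y)$ is concave as well, and its inverse $1/(1-F)$ is convex.

\section{Some observations on the optimal revenue}\label{sec:obs}

It is convenient to describe a mechanism by the part of the total value that the buyer does not keep. For $\theta\in\R_+^k$, let $\Pc(\theta)$ be the set of pairs of Borel functions $\psi:\R_+^k\to\R$ and $w:\R_+^k\to\prod_i[0,\theta_i]$ such that $\psi(0)=0$ and
\begin{equation}\label{eq:conc}
\psi(x')\le\psi(x)+w(x)\cdot(x'-x)\quad\mbox{for all }x,x'\in\R_+^k.
\end{equation}
The \emph{payment} of such a pair is $s(x)=\psi(x)-w(x)\cdot x$. Taking $x'=0$ and then $x=0$ in \eqref{eq:conc}, we see that $0\le s(x)\le\psi(x)\le\theta\cdot x$. Define
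$$V(\theta;X)=\sup\{\E(s(X)):(\psi,w)\in\Pc(\theta)\}.$$
The substitution $\psi(x)=\one\cdot x-u(x)$, $w=\one-q$ identifies mechanisms with the elements of $\Pc(\one)$ and preserves payments. Therefore $\Rev(X)=V(\one;X)$.

\begin{proposition}\label{prop:obs}
Let $X$ be a random vector in $\R_+^k$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta\in(0,\infty)^k$, then $V(\theta;X)=\Rev(\theta\circ X)$.
\item If $X$ is exchangeable, then $V(\theta;X)\le\frac1k\left(\sum_i\theta_i\right)\Rev(X)$ for all $\theta\in\R_+^k$.
\item Let $(A,C)$ be independent of $X$, where $A\in\R_+^k$ is integrable and $C\in[0,\infty]^k$. Then
$$\Rev\big((A\circ X)\wedge C\big)\le V(\E(A);X).$$
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}[label=(\roman*)]
\item The map that sends $(\psi,w)$ to the pair $x\mapsto(\psi(\theta\circ x),\theta\circ w(\theta\circ x))$ is a bijection from $\Pc(\one)$ to $\Pc(\theta)$. It turns the payment $s(x)$ into $s(\theta\circ x)$.

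\item Take a pair in $\Pc(\theta)$ and relabel the goods in all $k!$ ways. By exchangeability, all these pairs have the same expected payment. Their average lies in $\Pc(m\one)$, where $m=\sum_i\theta_i/k$. If $m>0$, dividing it by $m$ gives a pair in $\Pc(\one)$. If $m=0$, the payment is zero.

\item Take $(\psi,w)\in\Pc(\one)$ with payment $s$. Consider the random functions
$$f(x)=(A\circ x)\wedge C\quad\mbox{and}\quad d_i(x)=A_i\id_{\{A_ix_i<C_i\}},\ i\in[k].$$
For all $x,x'\in\R_+^k$ they satisfy
\begin{equation}\label{eq:fd}
f_i(x')-f_i(x)\le d_i(x)(x_i'-x_i)\quad\mbox{and}\quad d_i(x)x_i\le f_i(x).
\end{equation}
Let $\tilde\psi(x)=\E(\psi(f(x)))$ and $\tilde w(x)=\E(d(x)\circ w(f(x)))$, where the expectations are over $(A,C)$. These are finite, $\tilde\psi(0)=0$, and $0\le\tilde w_i\le\E(A_i)$. Since $w\ge0$, \eqref{eq:conc} and the first inequality in \eqref{eq:fd} give
$$\psi(f(x'))\le\psi(f(x))+\big(d(x)\circ w(f(x))\big)\cdot(x'-x).$$
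Taking expectations shows that $(\tilde\psi,\tilde w)\in\Pc(\E(A))$. By the second inequality in \eqref{eq:fd}, its payment satisfies
$$\tilde s(x)\ge\E\big(\psi(f(x))-w(f(x))\cdot f(x)\big)=\E(s(f(x))).$$
Integrating over the distribution of $X$ yields $\E(s((A\circ X)\wedge C))\le\E(\tilde s(X))$.\qedhere
\end{enumerate}
\end{proof}

Statement (iii) is our substitute for monotonicity. Removing caps, and replacing random weights by their means, cannot lower the optimal revenue.

\section{A class of distributions and the revenue guarantee}\label{sec:main}

We first identify values that can be built from an equal-revenue random variable by a random weight and a random cap. We then establish two properties of $S_k$ and prove the main result.

\subsection{A class of distributions}

\begin{definition}
A value $X$ belongs to $\U$, written $X\in\U$, if $r(X)<\infty$ and there is $v\in[0,\infty]$ such that $R_X$ is concave and non-decreasing on $[0,v]\cap\R$ and non-increasing on $[v,\infty)$.
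\end{definition}

Thus $v$ is a monopoly price, possibly infinite. Concavity is required only below $v$.

\begin{example}[Equal-revenue distribution]
The revenue curve of $Y_1$ is $\min\{p,1\}$. It is flat above $1$, so $Y_1$ is on the boundary of $\U$ and every $v\ge1$ works.
\end{example}

\begin{example}[Triggered value]
Let $X=b$ with probability $\pi\in(0,1)$ and $X=0$ otherwise, where $b>0$. Then $R_X(p)=\pi p$ on $[0,b]$ and $R_X(p)=0$ for $p>b$. Hence $X\in\U$, although $X$ is not regular.
\end{example}

The pricing literature uses three standard shape assumptions, none of which implies another (\cite{ZAF04}). All three lead to $\U$.

\begin{proposition}\label{prop:suff}
Let $b=\esssup X$. Each of the following conditions implies $X\in\U$.
\begin{enumerate}[label=(\roman*)]
\item $X$ is regular.
\item $r(X)<\infty$ and $R_X$ is concave on $[0,b]\cap\R$.
\item $r(X)<\infty$, $X$ has a density $f$, and the generalized failure rate $pf(p)/\p(X>p)$ is non-decreasing on $(0,b)$.
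\end{enumerate}
\end{proposition}

The generalized failure rate at $p$ is the hazard rate of $\log X$ at $\log p$. It is therefore non-decreasing whenever $\log X$ has a log-concave density. This gives the examples in Table \ref{t1}, where the parameter restrictions only ensure $r(X)<\infty$. Some of them are irregular, such as the Weibull distribution with $\alpha<1$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Distribution & Log-density of $\log X$, up to a constant & Parameters\\
\hline
Pareto & $-\alpha z,\ z>0$ & $\alpha\ge1$\\
\hline
Fr\'echet & $-\alpha z-e^{-\alpha z}$ & $\alpha\ge1$\\
\hline
Burr & $\tau z-(\alpha+1)\log(1+e^{\tau z})$ & $\alpha,\tau>0$, $\alpha\tau\ge1$\\
\hline
Lognormal & $-(z-\mu)^2/(2\sigma^2)$ & $\mu\in\R$, $\sigma>0$\\
\hline
Weibull & $\alpha z-e^{\alpha z}$ & $\alpha>0$\\
\hline
Gamma & $\alpha z-e^{z}$ & $\alpha>0$\\
\hline
\end{tabular}
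\caption{Some members of $\U$}\label{t1}
\end{table}

The next representation is the only property of $\U$ that we use.

\begin{proposition}\label{prop:rep}
If $X\in\U$, then there are $A\in[0,\infty)$ and $C\in[0,\infty]$, with $A$, $C$ and $Y_1$ independent, such that $X$ has the distribution of $\min\{AY_1,C\}$ and $\E(A)=r(X)$.
\end{proposition}

\subsection{Sums of equal-revenue random variables}

Equip $\Delta_k$ with the measure $\mathrm d\theta=\mathrm d\theta_1\cdots\mathrm d\theta_{k-1}$, a unit point mass if $k=1$. For $t>k$, let $\nu_{k,t}$ be the probability measure on $\Delta_k$ with density
$$\frac1{Z_k(t)}\,\id_{\{\min_i\theta_i\ge1/t\}}\prod_{i=1}^k\theta_i^{-2},$$
where $Z_k(t)$ is the normalizing constant. The change of variables $y=t\theta$ shows that $S_k$ has density $p_k(t)=t^{-k-1}Z_k(t)$ on $(k,\infty)$. It also shows that $\nu_{k,t}$ is the conditional distribution of $Y/S_k$ given $S_k=t$.

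Let $k\ge2$ and let $\phi$ be a symmetric continuous function on $\Delta_k$. By symmetry, we can integrate over the region where $\theta_k$ is the smallest coordinate and multiply by $k$. On that region write $\theta=((1-z)\eta,z)$ with $\eta\in\Delta_{k-1}$. The Jacobian is $(1-z)^{k-2}$, the constraints are $1/t\le z\le1/k$ and $\min_j\eta_j\ge z/(1-z)$, and
$$(1-z)^{k-2}\prod_{i=1}^k\theta_i^{-2}=z^{-2}(1-z)^{-k}\prod_{j=1}^{k-1}\eta_j^{-2}.$$
Substituting $\tau=1/z$ and using $Z_{k-1}(\tau-1)=(\tau-1)^kp_{k-1}(\tau-1)$, we obtain
\begin{equation}\label{eq:dec}
Z_k(t)\int\phi\dd\nu_{k,t}=k\int_k^t\tau^kp_{k-1}(\tau-1)B(\tau)\dd\tau,
\end{equation}
where
$$B(\tau)=\int\phi\left(\Big(1-\frac1\tau\Big)\eta,\frac1\tau\right)\nu_{k-1,\tau-1}(\mathrm d\eta).$$
The choice $\phi=1$ gives
\begin{equation}\label{eq:rec}
t^{k+1}p_k(t)=Z_k(t)=k\int_k^t\tau^kp_{k-1}(\tau-1)\dd\tau.
\end{equation}

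Our first property says that a larger sum is split more unevenly among its terms.

\begin{proposition}\label{prop:cx}
For every continuous convex function $\phi$ on $\Delta_k$, the integral $\int\phi\dd\nu_{k,t}$ is non-decreasing in $t>k$.
\end{proposition}

\begin{proof}
We use induction on $k$; the case $k=1$ is trivial. Let $k\ge2$. As $\nu_{k,t}$ is invariant under permutations, we may assume that $\phi$ is symmetric. By \eqref{eq:dec} and \eqref{eq:rec}, $\int\phi\dd\nu_{k,t}$ is the average of $B$ over $(k,t)$ with respect to a positive weight that does not depend on $t$. It is therefore enough to show that $B$ is non-decreasing.

Let $k<\tau<\tau'$, and let $\eta\in\Delta_{k-1}$ satisfy $\min_j\eta_j\ge1/(\tau-1)$. In each of the two vectors
$$\theta=\left(\Big(1-\frac1\tau\Big)\eta,\frac1\tau\right)\quad\mbox{and}\quad\theta'=\left(\Big(1-\frac1{\tau'}\Big)\eta,\frac1{\tau'}\right),$$
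the last coordinate is the smallest. For $j<k$, the sum of the $j$ largest coordinates is thus at least as large for $\theta'$ as for $\theta$. So $\theta'$ majorizes $\theta$. Symmetric convex functions preserve majorization (Chapter 3 of \cite{MOA11}), and hence $\phi(\theta)\le\phi(\theta')$. Consequently,
$$B(\tau)\le\int\phi\left(\Big(1-\frac1{\tau'}\Big)\eta,\frac1{\tau'}\right)\nu_{k-1,\tau-1}(\mathrm d\eta)\le B(\tau'),$$
where the last step is the induction hypothesis, applied to a convex function of $\eta$.
\end{proof}

The second property concerns the revenue curve $R_k(t)=t\,\p(S_k\ge t)$ of the bundle. Note that $\sup_tR_k(t)=k\beta_k$ by \eqref{eq:beta}.

\begin{proposition}\label{prop:uni}
For $k\ge2$, there is $c\in[k,\infty]$ such that $R_k'\ge0$ on $(k,c)$ and $R_k'\le0$ on $(c,\infty)$.
\end{proposition}

\subsection{Main result}

We begin with the boundary case.

\begin{theorem}\label{thm:ER}
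For every $k$, $\Rev(Y_1,\dots,Y_k)=k\beta_k$. That is, no mechanism for independent equal-revenue goods earns more than bundling.
\end{theorem}

\begin{proof}
For $k=1$ this is the optimality of a posted price (\cite{M81}), so let $k\ge2$. Bundling gives $\Rev(Y)\ge k\beta_k$. For the converse, fix a mechanism, and for $t>k$ define
$$U(t)=\int u(t\theta)\,\nu_{k,t}(\mathrm d\theta)\ge0,\qquad Q(t)=\int q(t\theta)\cdot\theta\;\nu_{k,t}(\mathrm d\theta)\in[0,1].$$
Then $\E(s(Y)\mid S_k=t)=tQ(t)-U(t)$. For $t'>t$, Proposition \ref{prop:cx} and \eqref{eq:IC} give
$$U(t')\ge\int u(t'\theta)\,\nu_{k,t}(\mathrm d\theta)\ge U(t)+(t'-t)Q(t).$$
Thus $U$ is non-decreasing, and $U'\ge Q$ almost everywhere. Since $U\ge0$, it follows that $U(t)\ge\int_k^tQ(\tau)\dd\tau$.

Write $G(t)=\p(S_k\ge t)$, so that $R_k'(t)=G(t)-tp_k(t)$. For $N>k$, Fubini's theorem yields
\begin{align*}
\E\big(s(Y)\id_{\{S_k\le N\}}\big)&\le\int_k^N\left(tQ(t)-\int_k^tQ(\tau)\dd\tau\right)p_k(t)\dd t\\
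&=\int_k^NQ(t)\big(G(N)-R_k'(t)\big)\dd t\\
&\le NG(N)+\int_k^N\max\{-R_k'(t),0\}\dd t.
\end{align*}
Here $NG(N)=R_k(N)$, and by Proposition \ref{prop:uni} the last integral equals $\max_{[k,N]}R_k-R_k(N)$. The right-hand side is therefore at most $k\beta_k$. As $s\ge0$, we conclude by letting $N\to\infty$.
\end{proof}

\begin{theorem}\label{thm:main}
If $X_1,\dots,X_k$ are independent and belong to $\U$, in particular if they are independent and regular, then
\begin{equation}\label{eq:main}
\Rev(X_1,\dots,X_k)\le\beta_k\,\SRev(X_1,\dots,X_k).
\end{equation}
Equality holds for $Y_1,\dots,Y_k$. Hence the fraction of optimal revenue guaranteed by selling $k$ independent regular goods separately is exactly $1/\beta_k$, and the same is true for $k$ iid regular goods.
\end{theorem}

\begin{proof}
Regular values belong to $\U$ by Proposition \ref{prop:suff}. Let $r=(r(X_1),\dots,r(X_k))$. Apply Proposition \ref{prop:rep} to each good, using independent weights and caps. Then $X$ has the distribution of $(A\circ Y)\wedge C$, where $(A,C)$ is independent of $Y$ and $\E(A)=r$. By Proposition \ref{prop:obs} (iii) and (ii) and Theorem \ref{thm:ER},
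\begin{equation}\label{eq:chain}
\Rev(X)\le V(r;Y)\le\frac1k\left(\sum_{i=1}^kr_i\right)\Rev(Y)=\beta_k\sum_{i=1}^kr_i.
\end{equation}
The values $Y_1,\dots,Y_k$ are iid and regular, with $\SRev(Y)=k$ and $\Rev(Y)=k\beta_k$.
\end{proof}

\begin{remark}[Computing the constant]
Let $G_k(t)=\p(S_k\ge t)$. Differentiating \eqref{eq:rec}, dividing by $t^k$ and integrating gives $tp_k(t)=k(G_k(t)-G_{k-1}(t-1))$ for $k\ge2$. Hence
$$G_k(t)=t^{-k}\left(k^k+k\int_k^t\tau^{k-1}G_{k-1}(\tau-1)\dd\tau\right),\quad t\ge k,$$
starting from $G_1(t)=1/t$. In particular, $R_2(t)=2+2\log(t-1)/t$, and $\beta_2=1+\omega\approx1.278$, where $\omega e^{\omega+1}=1$. Numerical integration gives $\beta_3\approx1.46$, so three regular goods are guaranteed about $68\%$ of the optimal revenue. As $k$ grows, $\beta_k$ is of order $\log k$ (\cite{HN17}).
\end{remark}

\begin{remark}[Bounded values]
The constant cannot be improved by excluding infinite means. For $t>k$, the values $\min\{Y_i,t\}$ are bounded, iid and regular, with monopoly revenue $1$. Their sum is at least $t$ exactly when $S_k\ge t$. Their bundle therefore earns at least $R_k(t)$, and the supremum of $R_k(t)$ over $t>k$ is $k\beta_k$.
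\end{remark}

\section{Goods with arbitrary distributions}\label{sec:ext}

The comparison with the boundary can be made for one good at a time, with no assumption on the other goods.

\begin{theorem}\label{thm:one}
Let $X_1\in\U$ with $r(X_1)>0$, and let $W$ be any random vector in $\R_+^{k-1}$ that is independent of $X_1$ and of $Y_1$. Then
$$\Rev(X_1,W)\le\Rev\big(r(X_1)Y_1,W\big).$$
\end{theorem}

\begin{proof}
Take $(A_1,C_1)$ from Proposition \ref{prop:rep}, independent of $(Y_1,W)$. Apply Proposition \ref{prop:obs} (iii) to the vector $(Y_1,W)$ with $A=(A_1,1,\dots,1)$ and $C=(C_1,\infty,\dots,\infty)$, and then use Proposition \ref{prop:obs} (i).
\end{proof}

Thus, among all goods in $\U$ with a given monopoly revenue, the equal-revenue good is the most valuable addition to any independent collection of goods.

A mechanism is \emph{monotonic} if $s(x)\le s(x')$ whenever $x\le x'$; see \cite{BHN22} for a study of this class. Against such mechanisms, no shape assumption is needed.

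\begin{corollary}\label{cor:mon}
Let $X_1,\dots,X_k$ be independent with arbitrary distributions. Every monotonic mechanism satisfies $\E(s(X))\le\beta_k\SRev(X)$, and the constant $\beta_k$ is the best possible.
\end{corollary}

\begin{proof}
We may assume that each $r_i=r(X_i)$ is finite. As $\p(X_i\ge p)\le\min\{1,r_i/p\}$, the vectors can be coupled so that $X\le r\circ Y$. Then $\E(s(X))\le\Rev(r\circ Y)\le V(r;Y)$ by Proposition \ref{prop:obs} (iii), and the last two steps of \eqref{eq:chain} apply. Bundling is monotonic, so $Y$ shows that the constant is sharp.
\end{proof}

Some dependence can also be allowed. In the next result, the buyer is interested only in a random subset of the goods, and this subset may have any distribution.

\begin{corollary}\label{cor:trig}
Let $X_1,\dots,X_k\in\U$ be independent, and let $E_1,\dots,E_k$ be events that are jointly independent of $X$ but arbitrarily dependent among themselves. Then \eqref{eq:main} holds for $(X_1\id_{E_1},\dots,X_k\id_{E_k})$.
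\end{corollary}

\begin{proof}
Repeat \eqref{eq:chain} with $A_i\id_{E_i}$ in place of $A_i$. The mean of this weight is $\p(E_i)r(X_i)=r(X_i\id_{E_i})$.
\end{proof}

\section{Comparison with earlier work}\label{sec:comp}

The closest results are those of \cite{HN17} and \cite{HR19}. The former introduced the equal-revenue example and showed that bundling is optimal in it for two goods. The latter proved \eqref{eq:intro} with $c=1+1/e\approx1.368$ for two regular goods, and also studied monotonic mechanisms. Proposition \ref{prop:obs} (i) is their change of units. \cite{BNR18} showed that $\beta_2$ is the exact constant for two independent goods against deterministic mechanisms. These arguments are specific to two goods.

For general $k$, the bounds of \cite{LY13} and \cite{BILW20} hold for all independent values but are not sharp. For instance, $\log3+3\approx4.10$, against $\beta_3\approx1.46$. Further guarantees for simple mechanisms have recently been obtained by \cite{GH26} and \cite{H26}. We are not aware of an exact constant for separate selling with $k\ge3$ in this literature. A different benchmark question concerns the better of separate selling and bundling, for which the loss is bounded independently of $k$ (\cite{BILW20}, \cite{C26}).

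Proposition \ref{prop:rep} is a market segmentation in the spirit of \cite{BBM15}, who split a market into equal-revenue segments without changing the monopolist's profit. Their segments may have gaps in their supports. For a value in $\U$, the segments can be taken to have interval supports, and this is what makes the transforms in Proposition \ref{prop:obs} (iii) concave.

The proof of Theorem \ref{thm:ER} integrates along rays, as in \cite{A96}. It also follows \cite{HH21} in deriving the optimality of bundling from the way in which relative values change with the value of the bundle. Their condition uses the usual stochastic order, while Proposition \ref{prop:cx} uses the convex order, whose role in mechanism design was developed by \cite{DDT17}. Bundling is also optimal for any number of iid exponential goods (\cite{G15}).

Finally, \cite{CEW25} and \cite{CS24} compare a weighted average of heavy-tailed risks with a single risk; they do not study selling mechanisms. Their super-Pareto risks are convex transforms of an equal-revenue random variable, whereas regular values are concave transforms of it. The reduction to a boundary distribution and the treatment of random weights and triggering events have counterparts in \cite{CS24}. Their inequality shows that bundling gains something at the boundary. Theorem \ref{thm:main} shows that, on the lighter-tailed side, no mechanism gains more.

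\section{Conclusion}\label{sec:con}

For independent regular goods, the worst-case loss from separate selling is exactly the diversification effect \eqref{eq:beta} of Pareto risks with tail index one. Two questions remain.

First, we have not proved \eqref{eq:main} for all independent values and all mechanisms, although we expect it to hold. Gaps in the support are the obstacle. Let $X$ be uniform on $\{1,2\}$, and suppose that it has the distribution of $\min\{AY_1,C\}$ with $(A,C)$ independent of $Y_1$. The event $\{0<A<C\}$ must then be null, since otherwise this distribution would have a continuous part. Hence $\E(A)\ge\E(X)=3/2$, while $r(X)=1$.

Second, one may ask whether $\beta_k$ remains the right constant when several buyers compete and each good is sold in its own optimal auction. The averaging in Proposition \ref{prop:obs} does not respect the supply constraints that link the buyers, so a further idea is needed.

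\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\bigskip
\begin{center}\Large Appendices\end{center}

\section{Proof of Proposition \ref{prop:suff}}

Write $R=R_X$. We may assume that $X$ is not almost surely zero.

\begin{enumerate}[label=(\roman*)]
\item Let $\chi(p)=1/\p(X\ge p)$, so that $R(p)=p/\chi(p)$. As $\chi$ is convex and tends to infinity, it grows at least linearly, and $R$ is bounded. For $c>0$, the set $\{R\ge c\}=\{p:c\ch i(p)\le p\}$ is an interval, so $R$ is quasi-concave.

If $R$ has a maximizer, call it $v$. Then $R$ is non-decreasing on $[0,v]$ and non-increasing on $[v,\infty)$. Otherwise, let $v=\infty$. By upper semicontinuity, the supremum of $R$ is then approached only as $p\to\infty$, and quasi-concavity makes $R$ non-decreasing.

Fix $p_0\in(0,v)$. The function $\chi$ is finite near $p_0$ and has a supporting line $a_0+a_1p$ there, with $a_1\ge0$. Suppose that $a_0<0$. Then $R(p)\le p/(a_0+a_1p)<R(p_0)$ for $p>p_0$, which contradicts the monotonicity of $R$ below $v$. So $a_0\ge0$, and $p/(a_0+a_1p)$ is a concave majorant of $R$ on $(0,\infty)$ that touches $R$ at $p_0$. On $(0,v)$, therefore, $R$ is a minimum of concave functions. Concavity extends to the endpoints because $R$ is continuous at $0$ and left-continuous at $v$.

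\item Let $v$ be a maximizer of $R$, or $v=\infty$ if there is none. The claim follows from concavity and from $R(p)=0$ for $p>b$.

\item Let $e(p)=pf(p)/\p(X>p)$. The function $R$ is locally absolutely continuous, with $R'(p)=\p(X>p)(1-e(p))$ almost everywhere on $(0,b)$. Put $v=\sup\{p\in(0,b):e(p)<1\}$; this set is non-empty, since $R$ is not identically zero. On $(0,v)$ both factors of $R'$ are non-negative and non-increasing, so $R$ is non-decreasing and concave. On $(v,b)$ we have $R'\le0$, and $R$ vanishes beyond $b$.\qed
\end{enumerate}

\section{Proof of Proposition \ref{prop:rep}}

Write $R=R_X$ and $r=r(X)$. If $r=0$, take $A=0$ and $C=\infty$. Assume $r>0$, and let $v$ be as in the definition of $\U$. If $v=\infty$, we use the convention $R(\infty)=r$, so that $R(v)=r$ in all cases.

The right derivative $R'_+$ is non-negative, non-increasing and right-continuous on $[0,v)$, with $R_+'(0)=\p(X>0)\le1$. If $v=\infty$, it tends to zero, because $R$ is bounded. Hence there is a finite random variable $A$ with values in $[0,v]$ such that $\p(A>p)=R_+'(p)$ for $0\le p<v$. Using the left-continuity of $R$ at $v$, we get
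$$\E(\min\{A,p\})=R(\min\{p,v\})\ \mbox{ for }p\ge0,\qquad\E(A)=r.$$

The function $p\mapsto R(\max\{p,v\})/r$ is non-increasing and left-continuous, and it equals $1$ on $[0,v]$. It is therefore $\p(C\ge p)$ for a random variable $C$ with values in $[v,\infty]$.

Take $A$, $C$ and $Y_1$ independent. For $p>0$ and $a\ge0$, the equal-revenue distribution satisfies $p\,\p(aY_1\ge p)=\min\{a,p\}$. Thus
$$p\,\p(\min\{AY_1,C\}\ge p)=\E(\min\{A,p\})\,\p(C\ge p)=\frac{R(\min\{p,v\})\,R(\max\{p,v\})}{r}=R(p).$$
So $\min\{AY_1,C\}$ and $X$ have the same distribution.\qed

\section{Proof of Proposition \ref{prop:uni}}

For $j\ge1$ and $x>0$, let $g_j(x)=p_j(j+x)/j$. By \eqref{eq:rec}, these functions are positive and continuously differentiable, and for $j\ge2$,
\begin{equation}\label{eq:ode}
tp_j'(t)+(j+1)p_j(t)=jp_{j-1}(t-1),\quad t>j.
\end{equation}
Set $\rho_j=g_{j-1}/g_j$ for $j\ge2$, and $\rho_1=0$. Equation \eqref{eq:ode}, together with $g_1(x)=(1+x)^{-2}$, gives for all $j\ge1$
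\begin{equation}\label{eq:log}
(\log g_j)'=a_j(\rho_j-1)-b_j,\quad\mbox{where}\quad a_j=\frac{j-1}{x+j},\quad b_j=\frac2{x+j}.
\end{equation}
For fixed $x$, the sequence $a_j=1-(x+1)/(x+j)$ is non-negative and concave in $j$. The sequence $b_j$ is strictly decreasing and strictly convex in $j$. The density of $Y_1-1$ tends to $1$ at $0$, so $p_j(j+x)\sim x^{j-1}/(j-1)!$ and
\begin{equation}\label{eq:zero}
\rho_j(x)\sim j/x\quad\mbox{as }x\downarrow0,\quad j\ge2.
\end{equation}

Let $I_j=\{x>0:\rho_j(x)\ge1\}$; note that $I_1$ is empty. We prove by induction on $j\ge2$ that
\begin{enumerate}[label=(\alph*)]
\item $\rho_j>\rho_{j-1}$ on $I_j$;
\item $I_j$ is an interval with left endpoint $0$.
\end{enumerate}

We first show that $\rho_j>\rho_{j-1}$ on $I_{j-1}$. There is nothing to prove for $j=2$, so let $j\ge3$. The inequality holds near $0$ by \eqref{eq:zero}. Suppose that it fails somewhere in $I_{j-1}$, and let $x$ be the smallest point where it fails. Then $x\in I_{j-1}$ by (b) for $j-1$. At this point $\rho_j=\rho_{j-1}=\rho$ for some $\rho\ge1$, and $(\log(\rho_j/\rho_{j-1}))'\le0$. Moreover, $\rho_{j-2}<\rho$ by (a) for $j-1$. Hence \eqref{eq:log} gives, at $x$,
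\begin{align*}
\left(\log\frac{\rho_j}{\rho_{j-1}}\right)'&=2(\log g_{j-1})'-(\log g_j)'-(\log g_{j-2})'\\
&\ge(\rho-1)(2a_{j-1}-a_j-a_{j-2})+(b_j-2b_{j-1}+b_{j-2})>0,
\end{align*}
which is a contradiction. So $\rho_j>\rho_{j-1}$ on $I_{j-1}$. On $I_j\setminus I_{j-1}$ we have $\rho_j\ge1>\rho_{j-1}$, and (a) follows.

Now let $x$ be any point with $\rho_j(x)=1$. By (a), $\rho_{j-1}(x)<1$, and so
$$(\log\rho_j)'=a_{j-1}(\rho_{j-1}-1)-(b_{j-1}-b_j)<0$$
at $x$. Thus $\rho_j-1$ is positive near $0$ and has a negative derivative at each of its zeros. It therefore has at most one zero, and (b) follows. The induction is complete.

Finally, for $t=k+x$, equation \eqref{eq:ode} gives
$$R_k''(t)=-2p_k(t)-tp_k'(t)=(k-1)p_k(t)-kp_{k-1}(t-1)=k(k-1)g_k(x)(1-\rho_k(x)).$$
By (b), there is $t_0\in(k,\infty]$ such that $R_k$ is concave on $(k,t_0)$ and convex on $(t_0,\infty)$. It is also bounded, since $\p(S_k\ge t)\le k\,\p(Y_1\ge t/k)\le k^2/t$. A bounded convex function on a right half-line is non-increasing. Hence $R_k'$ is non-increasing on $(k,t_0)$ and non-positive on $(t_0,\infty)$, which proves the proposition.\qed

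\end{document}
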